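\documentclass[final,3p,times,leqno]{elsarticle}
\usepackage[T5]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathscr A}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\begin{frontmatter}

\title{{\bf A K\"unneth formula for the hit problem and the failure of Singer's conjecture in every rank at least six}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_q=\F[x_1,\ldots,x_q]$, regarded as a module over the mod-$2$ Steenrod algebra $\A$, and let $QP_q=\F\otimes_{\A}P_q$. Singer conjectured that his algebraic transfer, from the dual of $[(QP_q)_n]^{GL(q)}$ to $\Ext_{\A}^{q,q+n}(\F,\F)$, is injective. Two counterexamples, both of rank six, were recently found by machine computation. We show that the conjecture fails in every rank $q\geq6$. For each $q\geq7$ it fails in infinitely many explicit degrees, and the largest dimension of the kernel in a single degree grows at least exponentially with $q$.

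These statements follow from the existence of one rank-six counterexample and a structure theorem that is proved without computer calculation. If the binary expansion of $n+q$ has a run of at least $q(q+2)$ zeros below its leading digit, then the dual of $(QP_q)_n$ is a direct sum, over the subspaces of $\F^q$, of tensor products of the corresponding spaces for the digits on the two sides of the run. The domain of the transfer therefore satisfies a K\"unneth formula. The theorem also reduces the Peterson hit problem in any fixed rank to finitely many degrees. Rank five remains open. Granting injectivity in rank four, we confine its possible counterexamples to finitely many $Sq^0$-families of degrees.
\end{abstract}

\begin{keyword}
Steenrod algebra; Peterson hit problem; Singer algebraic transfer; Kameko homomorphism; M\`ui invariants; differential operators
\MSC[2020] 55S10, 55T15, 55S05, 13A50, 20C20
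\end{keyword}
\end{frontmatter}

\section{Introduction}\label{s1}

The cohomology $\Ext^{*,*}:=\Ext_{\A}^{*,*}(\F,\F)$ of the mod-$2$ Steenrod algebra is the starting point of the Adams spectral sequence for the sphere. Singer \cite{Singer} proposed to study it through the modular representations of the groups $GL(q):=GL(q,\F)$.

Let $V_q=\F^q$ and $P_q=H^*(BV_q;\F)=\F[x_1,\ldots,x_q]$. Peterson's hit problem \cite{Peterson} asks for the $GL(q)$-module $QP_q=\F\otimes_{\A}P_q$; the monograph \cite{WW} gives a full account. The dual of $QP_q$ is the space $\mathcal P_{\A}H_*(BV_q;\F)$ of primitive homology classes, those killed by all Steenrod operations of positive degree. It will be convenient to index everything by the \emph{total degree} $t=n+q$, where $n$ is the homological degree. For an $\F$-vector space $V$ of dimension $q$ we put
\[
K(V)^t=\mathcal P_{\A}H_{t-q}(BV;\F),\qquad
E^{q,t}=\F\otimes_{GL(q)}K(V_q)^t\cong\bigl([(QP_q)_{t-q}]^{GL(q)}\bigr)^*.
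\]
The cross product makes $E=\bigoplus E^{q,t}$ a bigraded algebra. Singer's transfers
\[
Tr_q:E^{q,t}\longrightarrow\Ext^{q,t}
\]
together form a homomorphism of algebras \cite{Singer}. They are isomorphisms for $q\leq2$ by Singer \cite{Singer} and for $q=3$ by Boardman \cite{Boardman}.

\begin{conj}[Singer]\label{conj}
The transfer $Tr_q$ is injective for all $q$.
\end{conj}

In rank four the conjecture was verified in several families of degrees by Sum \cite{Sum4}, and a complete verification is reported by Ph\'uc \cite{Phuc2}. In rank five, Sum \cite{SumC} proposed a counterexample in degree $108$. It depends on a machine-computed dimension, which Ph\'uc reports to be incorrect (see \cite{Phuc1,Phuc2}). In rank six there is the following computer-assisted result.

\begin{thm}[Ph\'uc \cite{Phuc1}]\label{thm:phuc}
The space $E^{6,42}$ has dimension two. Since $\Ext^{6,42}$ has dimension one, $Tr_6$ has a nonzero kernel in degree $n=36$.
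\end{thm}

A second counterexample, in $E^{6,46}$, is given in \cite{Phuc2}. We know of no others, and in particular of none in rank above six. Our main result covers all of these ranks.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} is false in every rank $q\geq6$. More precisely, let $q\geq7$ and $(q-6)/2\leq m\leq q-6$. Let $5=i_0<i_1<\cdots<i_m$ be integers with $i_l-i_{l-1}\geq(q+1)^2$ for $1\leq l\leq m$, and put
\[
t=42+2^{i_1}+\cdots+2^{i_m}.
\]
Then
\[
\dim\ker\bigl(Tr_q:E^{q,t}\to\Ext^{q,t}\bigr)\geq\binom{m}{q-6-m}.
\]
\end{thm}

For instance, $Tr_7$ fails to be injective in degree $n=2^i+35$ for every $i\geq69$. The squaring operation $Sq^0$ doubles total degrees, so we call a set $\{2^e\tau:e\geq0\}$, with $\tau$ odd, an \emph{$Sq^0$-family of degrees}.

\begin{corl}\label{cor:growth}
For each $q\geq7$, the kernel of $Tr_q$ is nonzero in infinitely many $Sq^0$-families of degrees. In infinitely many of them it has a homogeneous component of dimension at least $\varphi^{q-7}/(q-6)$, where $\varphi=(1+\sqrt5)/2$.
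\end{corl}

The kernel of the transfer is an ideal of $E$, so it is natural to multiply a known kernel element by other classes. The difficulty is to show that the products are nonzero. They cannot be detected in $\Ext$, and a product of primitive classes could cancel in the coinvariants against primitive classes of some other origin. We exclude this by determining \emph{all} primitive classes in the degrees concerned.

\begin{thm}[K\"unneth formula]\label{thm:kunneth}
Let $V$ have dimension $q\geq1$, and let $a,b,i,j$ be nonnegative integers with
\[
a<2^j,\qquad b\geq1,\qquad i\geq j+q(q+2).
\]
Then multiplication in $H_*(BV;\F)$ induces an isomorphism of $GL(V)$-modules
\begin{equation}\label{eq:K}
\bigoplus_{W\subseteq V}K(V/W)^a\otimes K(W)^{2^ib}\xrightarrow{\ \cong\ }K(V)^{a+2^ib},
\end{equation}
where $W$ runs over all linear subspaces of $V$. The product of $E$ induces an isomorphism
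\begin{equation}\label{eq:E}
\bigoplus_{r=0}^qE^{q-r,a}\otimes E^{r,2^ib}\xrightarrow{\ \cong\ }E^{q,a+2^ib}.
\end{equation}
\end{thm}

Nothing is assumed about the digits of $a$ and $b$, and the required gap depends only on $q$. Writing $\binom qr_2$ for the Gaussian binomial coefficient, we obtain
\begin{equation}\label{eq:dim}
\dim(QP_q)_{a+2^ib-q}=\sum_{r=0}^q\binom qr_2\dim(QP_{q-r})_{a-q+r}\,\dim(QP_r)_{2^ib-r}.
\end{equation}

Theorem \ref{thm:kunneth} has several predecessors. Products of this kind, and the flag modules they generate in generic degrees, were studied by Crabb and Hubbuck \cite{CH}, Repka and Selick \cite{RS}, Nam \cite{Nam1,Nam2}, and Walker and Wood \cite{WWflag}. The case $a=0$ amounts to the fact that iterated Kameko maps become isomorphisms \cite{Kameko,Hung}. The case $a=1$ of \eqref{eq:dim} is the inductive formula with factor $2^q-1$, which Nam \cite{Nam1} and Sum \cite{Sum1} proved with a much smaller gap under hypotheses on the degree. For $q=5$, Sum \cite{Sum5} has announced dimension formulas of the shape \eqref{eq:dim}, again with smaller gaps, together with a finite list of remaining degrees. On the $\Ext$ side, Davis \cite{Davis} proved that a nonzero class has nonzero product with $h_i$ for all large $i$. The first corollary below is the analogue of his theorem for $E$.

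Let $\hat h_i\in E^{1,2^i}$ be the generator, so that $Tr_1(\hat h_i)=h_i$.

\begin{corl}\label{cor:hi}
If $0\neq z\in E^{s,a}$ and $a<2^j$, then $z\hat h_i\neq0$ for all $i\geq j+(s+1)(s+3)$. Hence, if $Tr_s$ is not injective, then $Tr_q$ is not injective for any $q>s$.
\end{corl}

\begin{corl}\label{cor:finite}
For each $q$, all the $GL(q)$-modules $(QP_q)_n$ are determined, by an explicit recursion, from the finitely many $GL(r)$-modules $(QP_r)_{t-r}$ with $r\leq q$ and $t<2^{q^2(q+2)}$.
\end{corl}

In rank five the behaviour is different from that in Corollary \ref{cor:growth}.

\begin{thm}\label{thm:five}
Suppose that $Tr_4$ is injective, as reported in \cite{Phuc2}. Then $Tr_5$ is injective outside finitely many $Sq^0$-families of degrees.
\end{thm}

\begin{rem}\label{rem:scope}
Theorem \ref{thm:kunneth} and Corollaries \ref{cor:hi} and \ref{cor:finite} use no machine computation. Theorem \ref{thm:main} and Corollary \ref{cor:growth} use one, namely Theorem \ref{thm:phuc}, which we quote and have not recomputed. The counterexample of \cite{Phuc2} would serve equally well, with $46$ in place of $42$. We do not decide whether $Tr_5$ is injective, nor whether $Tr_6$ has a kernel in infinitely many degrees.
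\end{rem}

The paper is organized as follows. Section \ref{s2} describes $H_*(BV;\F)$ as a module over differential operators and constructs the products in \eqref{eq:K}. Section \ref{s3} contains three lemmas about these products. The last of them uses M\`ui invariants to lower the rank by one. Section \ref{s4} proves Theorem \ref{thm:kunneth} by induction on the rank and deduces Theorem \ref{thm:main} and the corollaries. Section \ref{s5} treats rank five.

\section{Preliminaries on differential operators and products}\label{s2}

Let $V$ have dimension $q$. Write $P(V)=H^*(BV;\F)=S(V^*)$ and $H(V)=H_*(BV;\F)$, and let $H(V)^t$ be the part of total degree $t$. The Pontryagin product makes $H(V)$ the divided power algebra on $V$. For $V=0$ we have $H(V)=K(V)=\F$, in total degree $0$. For $V\neq0$ all total degrees are positive.

\subsection{Inverse polynomials}

We use the classical description of $H(V)$ by inverse polynomials; see \cite{MS} for its role in the hit problem. Choose a basis $x_1,\ldots,x_q$ of $V^*$, with dual basis $v_1,\ldots,v_q$, and write
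\[
x^{-\alpha}=v_1^{(\alpha_1-1)}\cdots v_q^{(\alpha_q-1)}\qquad(\alpha_1,\ldots,\alpha_q\geq1).
\]
This element has total degree $|\alpha|=\sum\alpha_l$. In this way $H(V)$ becomes the quotient of $\F[x_1^{\pm1},\ldots,x_q^{\pm1}]$ by the span of the monomials that have some nonnegative exponent.

Let $\partial^{(\beta)}$ be the divided derivative, given by $\partial^{(\beta)}x^\gamma=\prod_l\binom{\gamma_l}{\beta_l}x^{\gamma-\beta}$. Let $D(V)$ be the ring of operators on $P(V)$ that are finite sums $\sum f_\beta\partial^{(\beta)}$ with $f_\beta\in P(V)$. The coefficients $f_\beta$ are determined by the operator. The ring $D(V)$ acts by the same formulas on Laurent polynomials, and this action passes to $H(V)$.

On $H(V)$, a polynomial acts by cap product. The operator $\partial^{(\beta)}$ acts as Pontryagin multiplication by $v^{(\beta)}$, because $\binom{-\alpha_l}{\beta_l}\equiv\binom{\alpha_l-1+\beta_l}{\beta_l}\pmod2$. On $P(V)$, the operator $\partial^{(\beta)}$ is the transpose of that same multiplication. Thus the $D(V)$-module structure of $H(V)$ does not depend on the basis, and we may change coordinates freely. We shall often use the following consequence of the Leibniz rule:
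\begin{equation}\label{eq:commute}
\partial^{(\beta)}\text{ commutes with multiplication by $2^k$-th powers if }|\beta|<2^k.
\end{equation}

The Milnor basis elements $Sq(R)$, $R=(r_1,r_2,\ldots)$, act on $P(V)$ by the generating formula \cite{Milnor}
\begin{equation}\label{eq:milnor}
\sum_R\xi^R\,Sq(R)f=f\bigl(g(x_1),\ldots,g(x_q)\bigr),\qquad g(X)=X+\sum_{s\geq1}\xi_sX^{2^s}.
\end{equation}
By Taylor's formula, the right side equals
\begin{equation}\label{eq:taylor}
\sum_\beta\prod_{l=1}^q\Bigl(\sum_{s\geq1}\xi_sx_l^{2^s}\Bigr)^{\beta_l}\partial^{(\beta)}f.
\end{equation}
Hence $Sq(R)$ lies in $D(V)$ and involves only the $\partial^{(\beta)}$ with $|\beta|=|R|:=\sum r_s$. This makes $H(V)$ a \emph{left} $\A$-module. The operation $Sq^m=Sq(m,0,\ldots)$ lowers total degree by $m$. The total square sends $x^{-\alpha}$ to $x^{-\alpha}\prod_l(1+x_l)^{-\alpha_l}$, and the Cartan formula holds.

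This left action has the usual primitives.

\begin{lem}\label{lem:left}
An element $p\in H(V)$ lies in $K(V)$ if and only if $Sq^mp=0$ for all $m>0$.
\end{lem}

\begin{proof}
The Kronecker pairing is $\langle f,p\rangle=\res(fp)$, where $\res$ is the coefficient of $(x_1\cdots x_q)^{-1}$. In one variable, the coefficient of $x^{-1}$ in $x^{-\alpha}(1+x)^{-\alpha}$ is $\binom{2\alpha-2}{\alpha-1}$ modulo $2$, which vanishes for $\alpha>1$. So $\res\circ Sq^m=0$ for $m>0$, and the Cartan formula gives
\[
\sum_{s=0}^m\langle Sq^sf,Sq^{m-s}p\rangle=0\qquad(m>0).
\]
By induction on $m$, the positive squares kill $p$ if and only if $\langle Sq^mf,p\rangle=0$ for all $f$ and all $m>0$.
\end{proof}

Call $p\in H(V)$ \emph{$k$-primitive} if $Sq(R)p=0$ whenever $0<|R|<2^k$. A primitive element is $k$-primitive for all $k$. Conversely, a $k$-primitive element of total degree less than $2^k$ is primitive, since the squares $Sq^m$ with $m\geq2^k$ kill it for degree reasons. By \eqref{eq:commute}, multiplication by a $2^k$-th power preserves $k$-primitivity.

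\subsection{Products along a subspace}

Let $\Theta_k(V)\subseteq H(V)$ be the span of the monomials $x^{-2^k\gamma}$. By Lucas' criterion, $\partial_l^{(2^s)}$ kills $x^{-\alpha}$ for all $s<k$ exactly when $2^k$ divides $\alpha_l$. Together with \eqref{eq:commute}, this shows that
\begin{equation}\label{eq:theta}
\Theta_k(V)=\{p\in H(V):\partial^{(\beta)}p=0\text{ whenever }0<|\beta|<2^k\}.
\end{equation}
Thus $\Theta_k(V)$ is the Pontryagin annihilator of the classes of homological degrees $1,\ldots,2^k-1$, and it is independent of the basis. The formula for the total square shows that it is an $\A$-submodule. It is the image of the $k$-th iterate of the dual Kameko map $\theta:x^{-\alpha}\mapsto x^{-2\alpha}$. That map is injective and $GL(V)$-equivariant, and it satisfies $Sq^{2m}\theta=\theta Sq^m$ and $Sq^{2m+1}\theta=0$ \cite{Kameko,WW}.

\emph{From now until the end of Proposition \ref{prop:key}, we fix integers $j\geq0$ and $0\leq a<2^j$.}

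Let $W\subseteq V$ have dimension $r$. A basis $y_1,\ldots,y_{q-r},x_1,\ldots,x_r$ of $V^*$ is \emph{adapted} to $W$ if the $y_l$ vanish on $W$. Such a basis identifies $H(V)$ with $H(V/W)\otimes H(W)$. For $k\geq j$, $u\in K(V/W)^a$ and $w\in\Theta_k(W)$, put
\[
u*w=u(y)\,w(x)\in H(V).
\]
This is the Pontryagin product of $w$ with a lift of $u$ to $H(V)$. Two homogeneous lifts differ by an element of homological degree less than $2^k$ in the ideal generated by the classes of positive homological degree in $H(W)$. Such an element annihilates $w$ by \eqref{eq:theta}. So $u*w$ is independent of the adapted basis, and is natural under $GL(V)$. The Cartan formula gives
\begin{equation}\label{eq:sqprod}
Sq^m(u*w)=u*Sq^mw.
\end{equation}

Let $L_k(V,W)$ be the span of these products. It is isomorphic to $K(V/W)^a\otimes\Theta_k(W)$. Put
\[
L_k(V)=\sum_{W\subseteq V}L_k(V,W).
\]
All exponents in $u(y)$ are at least $-a$, so $y_l^{2^j}u=0$. Consequently
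\begin{equation}\label{eq:restrict}
f^{2^j}\cdot u(y)w(x)=u(y)\cdot(f|_W)^{2^j}w(x)\qquad(f\in P(V)).
\end{equation}
In particular, each $L_k(V,W)$ is closed under multiplication by $2^k$-th powers.

\section{Independence, saturation, and reduction of the rank}\label{s3}

The first lemma will give the injectivity of \eqref{eq:K}.

\begin{lem}[Independence]\label{lem:direct}
If $k\geq j+q$, then the sum $L_k(V)=\sum_WL_k(V,W)$ is direct.
\end{lem}

\begin{proof}
Suppose that $\sum_Wp_W=0$, with $p_W\in L_k(V,W)$ not all zero. Choose $W$ of largest dimension with $p_W\neq0$, and put
\[
h=\prod_{\ell\in V^*,\ \ell|_W\neq0}\ell^{2^j}.
\]
If $W'\neq W$ and $p_{W'}\neq0$, then $W\not\subseteq W'$. Some linear form then vanishes on $W'$ but not on $W$, so $hp_{W'}=0$ by \eqref{eq:restrict}. It follows that $hp_W=0$.

By \eqref{eq:restrict} again, $h$ acts on $L_k(V,W)$ through multiplication by $h|_W$ on the factor $\Theta_k(W)$. The polynomial $h|_W$ is nonzero and has degree less than $2^{j+q}\leq2^k$. The monomials $x^{\beta-2^k\gamma}$, with $0\leq\beta_l<2^k$ and $\gamma_l\geq1$, are distinct basis elements of $H(W)$. So multiplication by $h|_W$ is injective on $\Theta_k(W)$. Hence $p_W=0$, a contradiction.
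\end{proof}

The second lemma shows that, in large degrees, membership in $L_k(V)$ can be tested after multiplying by powers of linear forms.

\begin{lem}[Saturation]\label{lem:sat}
Let $q\geq1$, $k\geq j+q$ and $p\in H(V)^{a+2^kd}$. Then $p\in L_k(V)$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $d\geq q+2$, and $\ell^{2^k}p\in L_k(V)$ for all $\ell\in V^*$.
\item[\rm(ii)] For some $s\geq1$ we have $d\geq(q+1)2^s$, and $\ell^{2^{k+s}}p\in L_k(V)$ for all $\ell\in V^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:direct} we can write, in a unique way,
\[
\ell^{2^k}p=\sum_Wp_W(\ell),\qquad p_W(\ell)\in L_k(V,W).
\]
Uniqueness shows that $p_W(\ell)$ has total degree $a+2^k(d-1)$, that it is additive in $\ell$, and that
\begin{equation}\label{eq:compat}
\ell'^{\,2^k}p_W(\ell)=\ell^{2^k}p_W(\ell')\qquad(\ell,\ell'\in V^*).
\end{equation}
Fix $W$, of dimension $r$, and an adapted basis. We construct $p_W\in L_k(V,W)$ such that $\ell^{2^k}p_W=p_W(\ell)$ for all $\ell$.

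Let $y$ be one of the basis forms vanishing on $W$. By \eqref{eq:compat} and \eqref{eq:restrict}, every $x_l^{2^k}$ kills $p_W(y)$. So $p_W(y)$ has the form $u*(x_1\cdots x_r)^{-2^k}$. If it were nonzero, its total degree would be $a+2^kr$. Since $d-1>r$, we get $p_W(y)=0$.

Next write
\[
p_W(x_l)=\sum_{|\gamma|=d-1}u_{l,\gamma}*x^{-2^k\gamma},\qquad u_{l,\gamma}\in K(V/W)^a,
\]
and let $\epsilon_l$ denote the $l$-th unit vector. Consider $\delta=(\delta_1,\ldots,\delta_r)$ with positive entries and $|\delta|=d$. Since $d>r$, some entry $\delta_l$ is at least $2$. If also $\delta_m\geq2$ with $m\neq l$, then comparing coefficients of $x^{-2^k(\delta-\epsilon_l-\epsilon_m)}$ in \eqref{eq:compat} gives $u_{l,\delta-\epsilon_l}=u_{m,\delta-\epsilon_m}$. We may therefore define $u_\delta=u_{l,\delta-\epsilon_l}$ for any $l$ with $\delta_l\geq2$. The element
\[
p_W=\sum_{|\delta|=d}u_\delta*x^{-2^k\delta}
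\]
has the required property. (For $W=0$ this sum is empty.)

Now $p-\sum_Wp_W$ is killed by $\ell^{2^k}$ for every $\ell$. All of its exponents are thus at least $-2^k$, so if it were nonzero its total degree would be at most $q2^k$. Since $d>q$, it is zero.

(ii) Put $N=q(2^s-1)+1$. Every monomial of degree $N$ is divisible by the $2^s$-th power of a variable. Hence $f^{2^k}p\in L_k(V)$ for every homogeneous $f$ of degree $N$. Suppose that this holds in degree $e+1$, where $0\leq e<N$, and let $f$ have degree $e$. The element $f^{2^k}p$ has total degree $a+2^k(d-e)$, and
\[
d-e\geq(q+1)2^s-q(2^s-1)=2^s+q\geq q+2.
\]
So $f^{2^k}p\in L_k(V)$ by (i). Descending to $e=0$ gives $p\in L_k(V)$.
\end{proof}

For $0\neq v\in V$, consider the M\`ui invariant \cite{Mui}
\[
e_v=\prod_{\ell\in V^*,\ \ell(v)=1}\ell,
\]
which has degree $2^{q-1}$. The last lemma says that these polynomials generate an ideal containing a power of every linear form, and that multiplication by a power of $e_v$ splits off the direction $v$.

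\begin{lem}[Reduction of the rank]\label{lem:mui}
Let $q\geq1$.
\begin{enumerate}
\item[\rm(i)] For every $\ell\in V^*$ we have $\ell^{2^{q-1}}=\sum_{v:\,\ell(v)=1}e_v$.
\item[\rm(ii)] Let $p\in H(V)$ be $k$-primitive, and let $y_1,\ldots,y_{q-1},x$ be a basis adapted to the line $\langle v\rangle$. Then
\[
e_v^{2^{k+1}}p=\sum_{\gamma\geq1}p_\gamma(y)\,x^{-2^k\gamma},
\]
where every $p_\gamma\in H(V/\langle v\rangle)$ is $k$-primitive.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case $q=1$ is clear. Let $q\geq2$, and let $U\subset V$ be a hyperplane. If $v\notin U$, then $e_v|_U=0$. If $v\in U$, then $e_v|_U$ is the square of the corresponding polynomial for $U$, because each linear form on $U$ has two extensions to $V$. By induction, the two sides of the identity have the same restriction in $P(U)$. Their difference is therefore divisible by each of the $2^q-1$ nonzero linear forms. It has degree $2^{q-1}<2^q-1$, so it vanishes.

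(ii) The polynomial $F(X)=\prod_{\ell(v)=0}(X+\ell)$ is additive \cite{Dickson}, so
\[
F(X)=\sum_{s=0}^{q-1}c_sX^{2^s},\qquad c_s\in P(V).
\]
It satisfies $F(y_l)=0$ and $F(x)=e_v$. In \eqref{eq:milnor}, substitute $\xi_{s+1}=\varepsilon c_s^2$ for $0\leq s<q$ and $\xi_s=0$ for $s>q$, where $\varepsilon$ is an indeterminate. Then $g(X)=X+\varepsilon F(X)^2$, and the right side of \eqref{eq:milnor} becomes $f(y,x+\varepsilon e_v^2)$. Comparing coefficients of $\varepsilon^m$ gives the following identity in $D(V)$:
\begin{equation}\label{eq:mui}
e_v^{2m}\,\partial_x^{(m)}=\sum_{r_1+\cdots+r_q=m}c_0^{2r_1}\cdots c_{q-1}^{2r_q}\,Sq(r_1,\ldots,r_q).
\end{equation}

Put $p'=e_v^{2^{k+1}}p$. For $0<m<2^k$, the right side of \eqref{eq:mui} kills $p$. So, by \eqref{eq:commute},
\[
\partial_x^{(m)}p'=e_v^{2^{k+1}-2m}\cdot e_v^{2m}\,\partial_x^{(m)}p=0.
\]
By Lucas' criterion, every exponent of $x$ in $p'$ is divisible by $2^k$. This gives the stated expansion.

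The element $p'$ is $k$-primitive. Let $0<|R|<2^k$. In the expression for $Sq(R)$ given by \eqref{eq:taylor}, the terms that differentiate with respect to $x$ kill $p_\gamma(y)x^{-2^k\gamma}$. The other terms form the operator $Sq(R)$ in the variables $y$. Hence
\[
0=Sq(R)p'=\sum_\gamma\bigl(Sq(R)p_\gamma\bigr)\,x^{-2^k\gamma},
\]
and each $p_\gamma$ is $k$-primitive.
\end{proof}

\section{Proofs of the K\"unneth formula and the main theorem}\label{s4}

Lemma \ref{lem:mui} does not preserve primitivity, and it preserves the total degree only modulo a power of $2$. For this reason the induction is carried out on the following stronger statement.

\begin{prop}\label{prop:key}
Let $V$ have dimension $q\geq0$, let $k\geq j+q$, and put $\kappa=k+q(q+1)$. If $p\in H(V)^t$ is $\kappa$-primitive and $t\equiv a\pmod{2^\kappa}$, then $p\in L_k(V)$.
\end{prop}

\begin{proof}
We fix $k$ and use induction on $q$. We may assume that $p\neq0$, so that $t\geq0$. Since $a<2^\kappa$, either $t=a$ or $t\geq a+2^\kappa$.

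If $t=a$, then $p$ is primitive, and so $p\in K(V)^a=L_k(V,0)$. This includes the case $q=0$.

Now let $q\geq1$ and $t\geq a+2^\kappa$. Put
\[
\kappa'=\kappa-2q=k+(q-1)q.
\]
Let $0\neq v\in V$. Since $p$ is $\kappa'$-primitive, Lemma \ref{lem:mui}(ii) gives
\[
e_v^{2^{\kappa'+1}}p=\sum_\gamma p_\gamma(y)\,x^{-2^{\kappa'}\gamma}
\]
with each $p_\gamma$ a $\kappa'$-primitive element. The total degree of $p_\gamma$ is $t-2^{\kappa'+q}-2^{\kappa'}\gamma$, which is congruent to $a$ modulo $2^{\kappa'}$. By the induction hypothesis, $p_\gamma\in L_k(V/\langle v\rangle)$.

Let $W\subseteq V$ contain $v$. A basis of $(V/\langle v\rangle)^*$ adapted to $W/\langle v\rangle$, followed by $x$, is adapted to $W$. Since $\kappa'\geq k$, it follows that
\[
L_k\bigl(V/\langle v\rangle,\,W/\langle v\rangle\bigr)\cdot x^{-2^{\kappa'}\gamma}\subseteq L_k(V,W).
\]
We conclude that $e_v^{2^{\kappa'+1}}p\in L_k(V)$ for every $v\neq0$. Raising the identity of Lemma \ref{lem:mui}(i) to the power $2^{\kappa'+1}$, we obtain
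\[
\ell^{2^{\kappa'+q}}p\in L_k(V)\qquad\text{for all }\ell\in V^*.
\]
Put $s=\kappa'+q-k\geq1$ and write $t=a+2^kd$. Then
\[
d\geq2^{\kappa-k}=2^q\,2^s\geq(q+1)2^s,
\]
and Lemma \ref{lem:sat}(ii) gives $p\in L_k(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kunneth}]
Put $k=j+q$, so that $i\geq k+q(q+1)$.

First apply Proposition \ref{prop:key} to a subspace $W\subseteq V$, with $0$ in place of $a$. Since $K(W/W')^0=0$ for $W'\neq W$, the space $L_k(W)$ is then $\Theta_k(W)$. Hence
\begin{equation}\label{eq:stable}
K(W)^{2^ib}\subseteq\Theta_k(W).
\end{equation}
So the products $u*w$ define the map \eqref{eq:K}, and this map is $GL(V)$-equivariant.

Now return to the given $a$. By Lemma \ref{lem:direct} and \eqref{eq:sqprod}, the map
\[
\bigoplus_WK(V/W)^a\otimes\Theta_k(W)\longrightarrow H(V),\qquad u\otimes w\longmapsto u*w,
\]
is an injective homomorphism of $\A$-modules, where $\A$ acts on the factors $\Theta_k(W)$. Its image is $L_k(V)$, which contains $K(V)^{a+2^ib}$ by Proposition \ref{prop:key}. It therefore induces a bijection on primitive elements of total degree $a+2^ib$. By \eqref{eq:stable}, the primitive elements of this degree in the source form the left side of \eqref{eq:K}. This proves that \eqref{eq:K} is an isomorphism.

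The group $GL(V)$ permutes the subspaces of dimension $r$ transitively. The stabilizer of $W$ acts on $K(V/W)^a\otimes K(W)^{2^ib}$ through its surjection onto $GL(V/W)\times GL(W)$. Hence the coinvariants of the sum of the terms with $\dim W=r$ are $E^{q-r,a}\otimes E^{r,2^ib}$. In an adapted basis $u*w$ is the cross product, so the induced map on coinvariants is the product of $E$. This proves \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hi}]
Apply \eqref{eq:E} with $q=s+1$ and $b=1$. The element $z\otimes\hat h_i$ of the summand $r=1$ is nonzero, so $z\hat h_i\neq0$. If $Tr_s(z)=0$, then $Tr_{s+1}(z\hat h_i)=Tr_s(z)h_i=0$. The last assertion follows by induction on the rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:phuc} there is a nonzero $z\in E^{6,42}$ with $Tr_6(z)=0$. This settles $q=6$, so let $q\geq7$.

For $1\leq l\leq m$, put $a_l=42+2^{i_1}+\cdots+2^{i_{l-1}}$ and $j_l=i_{l-1}+1$. Then $a_l<2^{j_l}$ and $i_l\geq j_l+q(q+2)$. So Theorem \ref{thm:kunneth} applies to the total degree $a_l+2^{i_l}$ in every rank at most $q$. Using it $m$ times, we find that multiplication is an isomorphism
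\begin{equation}\label{eq:iterated}
\bigoplus_{r_0+\cdots+r_m=q}E^{r_0,42}\otimes E^{r_1,2^{i_1}}\otimes\cdots\otimes E^{r_m,2^{i_m}}\xrightarrow{\ \cong\ }E^{q,t}.
\end{equation}

The classes $\hat h_i\in E^{1,2^i}$ and $\hat h_{i-1}^2\in E^{2,2^i}$ are nonzero, because their transfers $h_i$ and $h_{i-1}^2$ are nonzero \cite{Adams}. Consider the products
\[
z\,\eta_1\cdots\eta_m,\qquad\eta_l\in\{\hat h_{i_l},\ \hat h_{i_l-1}^2\},
\]
in which the second choice is made exactly $q-6-m$ times. There are $\binom m{q-6-m}$ of them, and they lie in $E^{q,t}$. They are the images of nonzero elements of distinct summands of \eqref{eq:iterated}, so they are linearly independent. The transfer is multiplicative and kills $z$, so it kills all of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
For each admissible $m$, Theorem \ref{thm:main} provides infinitely many total degrees. They are all congruent to $2$ modulo $4$, so they lie in distinct $Sq^0$-families. Put $N=q-6\geq1$. The sum $\sum_m\binom m{N-m}$ is the Fibonacci number $F_{N+1}\geq\varphi^{N-1}$, and it has at most $N$ nonzero terms. One of them is therefore at least $\varphi^{N-1}/N$.
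\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Put $c=q(q+2)$ and let $t\geq2^{qc}$. If $t$ has more than $q$ nonzero binary digits, then $K(V_q)^t=0$ by Wood's theorem \cite{Wood}. Otherwise write $t=2^{i_1}+\cdots+2^{i_s}$ with $i_1<\cdots<i_s$ and $s\leq q$. Since $i_s\geq qc$, either $i_1\geq c$, or $i_{l+1}-i_l>c$ for some $l$.

In the first case, \eqref{eq:stable} with $j=0$ gives $K(V_q)^t\subseteq\Theta_1(V_q)$. So $\theta:K(V_q)^{t/2}\to K(V_q)^t$ is an isomorphism.

In the second case, Theorem \ref{thm:kunneth} applies with $a=2^{i_1}+\cdots+2^{i_l}$, $j=i_l+1$ and $i=i_{l+1}$. As $a$ and $b$ are positive, the terms $W=0$ and $W=V_q$ vanish. Thus $K(V_q)^t$ is a sum of modules induced from tensor products of modules of smaller rank.

Induction on the rank and the degree, followed by dualization, completes the proof.
\end{proof}

In particular, $\dim(QP_q)_n$ is bounded for fixed $q$, which recovers a theorem of Carlisle and Wood \cite{CW}.

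\begin{rem}
As a check, take $q=5$, $a=4$ and $b=1$. The terms $r=1,2,3,4$ of \eqref{eq:dim} give
\[
\dim(QP_5)_{2^i-1}=31\cdot1\cdot1+155\cdot3\cdot1+155\cdot1\cdot3+31\cdot1\cdot21=1612
\]
for large $i$. This is the stable value recorded in \cite{Sum5}.

We do not expect the gap $q(q+2)$ to be optimal, but the gap must grow at least linearly with $q$. Take $q\geq2$, $a=1$ and $i=b=q-1$. For a hyperplane $W=\ker\ell$, the product of the generator of $K(V/W)^1$ with the lowest nonzero class of $\Theta_i(W)$ is $\ell^{2^i-1}(x_1\cdots x_q)^{-2^i}$. The coefficients of $\ell^{2^i-1}$ are polynomial functions of $\ell$ of degree at most $i<q$, so $\sum_\ell\ell^{2^i-1}=0$. These products are therefore linearly dependent.
\end{rem}

\section{The fifth transfer}\label{s5}

Theorem \ref{thm:five} requires a counterpart of \eqref{eq:E} in the target of the transfer. We deduce it from the work of Lin \cite{Lin}. He proved that in homological degrees at most four, $\Ext^{*,*}$ is generated by the nine $Sq^0$-families
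\[
h_i,\ c_i,\ d_i,\ e_i,\ f_i,\ g_{i+1},\ p_i,\ D_3(i),\ p'_i\qquad(i\geq0).
\]
He also determined all relations among these classes in homological degrees at most five. They are generated by finitely many $Sq^0$-families of relations.

We use this result in the following form. Let $\mathcal F$ be the polynomial algebra on the classes above, and let $\mathcal I$ be the ideal generated by Lin's relations. Then $\mathcal F/\mathcal I\to\Ext^{*,*}$ is bijective in homological degrees at most four and injective in homological degree five. Moreover, there is an integer $B$ such that the total degree of each generator and each of these relations has odd part less than $2^B$.

\begin{prop}\label{prop:ext}
Let $1\leq a<2^j$, $b\geq1$ and $i\geq j+6(B+3)$. Then the product map
\[
\bigoplus_{r=1}^4\Ext^{5-r,a}\otimes\Ext^{r,2^ib}\longrightarrow\Ext^{5,a+2^ib}
\]
is injective.
\end{prop}

\begin{proof}
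Let $a'\in\{0,a\}$, and suppose that $a'+2^ib$ is a sum of at most five positive integers whose odd parts are less than $2^B$. We claim that the summands less than $2^j$ add up to $a'$.

The interval $[j,i)$ contains six disjoint integer intervals of length $B+3$. One of them, say $[m,m+B+3)$, contains the $2$-adic valuation of no summand. The summands of valuation less than $m$ are each less than $2^{m+B}$, so their sum is less than $2^{m+B+3}$. The other summands, and also $2^ib$, are divisible by $2^{m+B+3}$. Hence the summands of the first kind add up to $a'$. In particular they are less than $2^j$, while the others are not. This proves the claim.

Apply the claim to the total degrees of the factors of a monomial in $\mathcal F$. It shows that multiplication is a bijection
\[
\bigoplus_{r=1}^4\mathcal F^{5-r,a}\otimes\mathcal F^{r,2^ib}\longrightarrow\mathcal F^{5,a+2^ib}.
\]
The space $\mathcal I^{5,a+2^ib}$ is spanned by products of one relation with some generators. By the claim, the factors of such a product fall into two groups, of total degrees $a$ and $2^ib$. So under this bijection $\mathcal I^{5,a+2^ib}$ corresponds to the sum of the subspaces $\mathcal I^{5-r,a}\otimes\mathcal F^{r,2^ib}$ and $\mathcal F^{5-r,a}\otimes\mathcal I^{r,2^ib}$. Passing to quotients and applying Lin's theorem proves the proposition.
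\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Put $c=\max\{35,\,6(B+3)\}$, and suppose that $Tr_5$ is not injective on $E^{5,t}$. By Wood's theorem \cite{Wood}, $t=2^{i_1}+\cdots+2^{i_s}$ with $i_1<\cdots<i_s$ and $s\leq5$.

Suppose that $i_{l+1}-i_l>c$ for some $l$. Then $t=a+2^ib$, where $a$ and $b$ are positive and satisfy the hypotheses of both Theorem \ref{thm:kunneth} and Proposition \ref{prop:ext}. Under the isomorphism \eqref{eq:E}, the transfer $Tr_5$ is the composite of $\bigoplus_{r=1}^4Tr_{5-r}\otimes Tr_r$ with the product map of Proposition \ref{prop:ext}. The first map is injective by \cite{Singer,Boardman} and the hypothesis on $Tr_4$. The second is injective by the proposition. This contradicts the choice of $t$.

Hence $i_{l+1}-i_l\leq c$ for all $l$, and the odd part of $t$ is less than $2^{4c+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \textit{On the non-existence of elements of Hopf invariant one}, Ann. of Math. \textbf{72} (1960), 20--104.

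\bibitem{Boardman} J. M. Boardman, \textit{Modular representations on the homology of powers of real projective space}, in: Algebraic Topology: Oaxtepec 1991, Contemp. Math. \textbf{146}, Amer. Math. Soc., 1993, 49--70.

\bibitem{CW} D. P. Carlisle and R. M. W. Wood, \textit{The boundedness conjecture for the action of the Steenrod algebra on polynomials}, in: Adams Memorial Symposium on Algebraic Topology 2, London Math. Soc. Lecture Note Ser. \textbf{176}, 1992, 203--216.

\bibitem{CH} M. C. Crabb and J. R. Hubbuck, \textit{Representations of the homology of $BV$ and the Steenrod algebra II}, Progr. Math. \textbf{136} (1996), 143--154.

\bibitem{Davis} D. M. Davis, \textit{An infinite family in the cohomology of the Steenrod algebra}, J. Pure Appl. Algebra \textbf{21} (1981), 145--150.

\bibitem{Dickson} L. E. Dickson, \textit{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

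\bibitem{Hung} N. H. V. H\uhorn ng, \textit{The cohomology of the Steenrod algebra and representations of the general linear groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4065--4089.

\bibitem{Kameko} M. Kameko, \textit{Products of projective spaces as Steenrod modules}, Ph.D. thesis, Johns Hopkins University, 1990.

\bibitem{Lin} W. H. Lin, \textit{$\Ext_A^{4,*}(\mathbb Z/2,\mathbb Z/2)$ and $\Ext_A^{5,*}(\mathbb Z/2,\mathbb Z/2)$}, Topology Appl. \textbf{155} (2008), 459--496.

\bibitem{MS} D. M. Meyer and L. Smith, \textit{Poincar\'e Duality Algebras, Macaulay's Dual Systems, and Steenrod Operations}, Cambridge Tracts in Math. \textbf{167}, Cambridge Univ. Press, 2005.

\bibitem{Milnor} J. Milnor, \textit{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958), 150--171.

\bibitem{Mui} H. M\`ui, \textit{Modular invariant theory and cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 319--369.

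\bibitem{Nam1} T. N. Nam, \textit{$\mathcal A$-g\'en\'erateurs g\'en\'eriques pour l'alg\`ebre polynomiale}, Adv. Math. \textbf{186} (2004), 334--362.

\bibitem{Nam2} T. N. Nam, \textit{Transfert alg\'ebrique et action du groupe lin\'eaire sur les puissances divis\'ees modulo 2}, Ann. Inst. Fourier \textbf{58} (2008), 1785--1837.

\bibitem{Peterson} F. P. Peterson, \textit{Generators of $H^*(\mathbb RP^\infty\times\mathbb RP^\infty)$ as a module over the Steenrod algebra}, Abstracts Amer. Math. Soc. \textbf{833} (1987), 55--89.

\bibitem{Phuc1} \DJ. V. Ph\'uc, \textit{Geometric realization via unoriented bordism and a counterexample to Singer's conjecture for the sixth algebraic transfer}, arXiv:2509.09455.

\bibitem{Phuc2} \DJ. V. Ph\'uc, \textit{The distribution of Kameko isomorphisms, complete computation of the fourth algebraic transfer, and a second counterexample to Singer's conjecture}, arXiv:2612.04865.

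\bibitem{RS} J. Repka and P. Selick, \textit{On the subalgebra of $H_*((\mathbb RP^\infty)^n;\F)$ annihilated by Steenrod operations}, J. Pure Appl. Algebra \textbf{127} (1998), 273--288.

\bibitem{Singer} W. M. Singer, \textit{The transfer in homological algebra}, Math. Z. \textbf{202} (1989), 493--523.

\bibitem{Sum1} N. Sum, \textit{On the Peterson hit problem}, Adv. Math. \textbf{274} (2015), 432--489.

\bibitem{SumC} N. Sum, \textit{A counter-example to Singer's conjecture for the algebraic transfer}, arXiv:2408.06669.

\bibitem{Sum4} N. Sum, \textit{An application of the hit problem to the algebraic transfer}, arXiv:2505.23218.

\bibitem{Sum5} N. Sum, \textit{On the hit problem of rank five}, arXiv:2609.32475.

\bibitem{WWflag} G. Walker and R. M. W. Wood, \textit{Flag modules and the hit problem for the Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 143--171.

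\bibitem{WW} G. Walker and R. M. W. Wood, \textit{Polynomials and the mod 2 Steenrod Algebra}, Vols. 1 and 2, London Math. Soc. Lecture Note Ser. \textbf{441}, \textbf{442}, Cambridge Univ. Press, 2018.

\bibitem{Wood} R. M. W. Wood, \textit{Steenrod squares of polynomials and the Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989), 307--309.

\end{thebibliography}
\end{document}
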